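\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title[Existence of moments of Gamma type]
{Existence of moments of Gamma type\\ and finite mixtures of classical laws}
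\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the quotients of products of Gamma functions that are moment functions of positive random variables. If the quotient decays exponentially on vertical lines, it belongs to a strictly positive density exactly when it is a finite mixture of products of powers of Gamma, Beta, Mittag-Leffler and Bessel variables. Each term is the given quotient times a rational function, so the positivity of a Fox $H$-function always comes from an identity between rational functions. This yields a necessary and sufficient condition for an arbitrary quotient. Finite representations are also obtained in the main cases without exponential decay, and there is an application to infinite divisibility.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By a \emph{function of Gamma type} we mean a meromorphic function
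\begin{equation}\label{F}
F(s)=CD^s\frac{\prod_{j=1}^J\Gamma(a_js+b_j)}{\prod_{k=1}^K\Gamma(a'_ks+b'_k)},
\end{equation}
where all constants are real, $C\ne0$, $D>0$, and the \emph{slopes} $a_j,a'_k$ are non-zero. We call $F$ a \emph{moment function} if $F(s)=\E X^s$ near $s=0$ for some random variable $X>0$. In the terminology of Janson \cite{J}, $X$ then has moments of Gamma type. As in \cite{J}, $\rho_-<0<\rho_+$ denote the poles of $F$ nearest to $0$ on each side (infinite if there is none), and
\begin{align*}
\gamma&:=\sum_j|a_j|-\sum_k|a'_k|,
&\delta&:=\sum_j(b_j-\tfrac12)-\sum_k(b'_k-\tfrac12),\\
\gamma'&:=\sum_ja_j-\sum_ka'_k,
&\varkappa&:=\log D+\sum_ja_j\log|a_j|-\sum_ka'_k\log|a'_k|.
\end{align*}
A moment function has $\gamma\ge0$. If $\gamma>0$, then $X$ has a continuous density on $(0,\infty)$, which is a Fox $H$-function.

The theory in \cite{J} describes $X$ once it is known to exist. It leaves open which functions \eqref{F} are moment functions. Kadankova, Simon and Wang \cite{KSW} single this out as an open problem already for slopes $\pm1$, the setting of Chamayou and Letac \cite{CL}. Complete answers are known for some families with few factors, see Dufresne \cite{D}, M{\l}otkowski and Penson \cite{MP} and Ferreira and Simon \cite{FS}. Two families with slopes of both signs are studied in \cite{CY,KSW,W}.

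Existence is usually proved in one of three ways. One may factor $F$ into moment functions of classical variables, see e.g.\ \cite{J,BCS}. One may check that $\log X$ is infinitely divisible, see Karp and Prilepkina \cite{KP}. Or one may expand the density in squares of Bessel functions, as in Gasper \cite{G} and Cho and Yun \cite{CY}. We show that, once finite mixtures are allowed, these constructions account for every law with $\gamma>0$ and positive density.

We use four families of variables. All parameters are positive, $\alpha<1$, and $\propto$ means equality up to a positive constant factor.
\begin{align}
\text{Gamma:}&&\E\Gamma_b^s&\propto\Gamma(b+s),\notag\\
\text{Beta:}&&\E B_{b,c}^s&\propto\Gamma(b+s)/\Gamma(b+c+s),\notag\\
\text{Mittag-Leffler:}&&\E M_{\alpha,b}^s&\propto\Gamma(b+s)/\Gamma(\alpha(b+s)),\notag\\
\text{Bessel:}&&\E W_{p,q}^{-2s}&\propto
\frac{\Gamma(p+s)\Gamma(q-s)}{\Gamma(p+\frac12+s)\Gamma(2p+q+s)}.\label{bessel}
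\end{align}
The law of $M_{\alpha,b}$ is that of $S_\alpha^{-\alpha}$ weighted by $x^b$, where $S_\alpha$ is positive stable \cite[Example 3.11]{J}. The variable $W_{p,q}$ has density proportional to $x^{-2p}J_{p+q-1/2}(x)^2$; it was introduced in this context in \cite{KSW}.

A function is \emph{elementary} if it is a positive multiple of the moment function of $cZ_1^{r_1}\cdots Z_n^{r_n}$, where $c>0$, $r_i\in\R$, and the $Z_i$ are independent variables from these families. Two functions of Gamma type are \emph{contiguous} if their quotient is rational.

\begin{theorem}\label{T1}
Let $F$ be of Gamma type with $F(0)=1$ and $\gamma>0$. The following are equivalent.
\begin{enumerate}
\item\label{T1a} $F$ is the moment function of a random variable whose density is strictly positive on $(0,\infty)$.
\item\label{T1b} $F=F_1+\dots+F_N$ for finitely many elementary functions $F_i$, all contiguous to $F$.
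\end{enumerate}
In \textup{(\ref{T1b})}, Bessel factors can be avoided if $|\gamma'|<\gamma$ or if one of $\rho_\pm$ is infinite, while every $F_i$ has a Bessel factor if $|\gamma'|>\gamma$. Mittag-Leffler factors can be avoided if the slopes are commensurable. If the slopes are commensurable and $|\gamma'|\le\gamma$, then Gamma and Beta factors suffice.
\end{theorem}

Thus $X$ is exactly a mixture of $N$ products of classical variables, with weights $F_i(0)$. After division by $F$, condition (\ref{T1b}) is an identity between rational functions. The theorem is in this sense an analogue, for $H$-functions, of P\'olya's theorem \cite{P} on positive polynomials. Its closest probabilistic relative is O'Cinneide's characterization of phase-type laws \cite{O1,O2}, which treats rational transforms and is one ingredient of our proof.

Strict positivity cannot be omitted (Example~\ref{E1}). However, it fails only at the edge of the existence region, and a small perturbation removes both it and the assumption $\gamma>0$.

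\begin{corollary}\label{C1}
Let $F$ be any function of Gamma type with $F(0)=1$.
\begin{enumerate}
\item\label{C1a} $F$ is a moment function if and only if, for every $\eps>0$, the function $F(s)\Gamma(1+\eps s)$ is a finite sum of elementary functions contiguous to it.
\item\label{C1b} Let $\gamma>0$ and $K\ge1$. Fix all parameters except $b'_1>0$ and the normalizing constant $C$. Then there is at most one value of $b'_1$ for which $F$ is a moment function but is not a finite sum as in Theorem~\ref{T1}.
\end{enumerate}
\end{corollary}

On the boundary $\gamma=0$ we obtain finite representations of $F$ itself from a larger supply of terms. Call a function of Gamma type \emph{log-divisible} if it is a positive multiple of $\E X^s$ with $\log X$ infinitely divisible. This property is equivalent to an explicit inequality, see \eqref{kernel} below. Every elementary function without Bessel factors has it.

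\begin{theorem}\label{T2}
Let $X$ be non-constant, with a moment function $F$ of Gamma type and $\gamma=0$. In each of the following cases, $F=F_1+\dots+F_N$ with $F_i$ contiguous to $F$ and of the stated kind.
\begin{enumerate}
\item\label{T2a} $\rho_+=\infty$, so that $X\le e^\varkappa$, and $X$ has a continuous strictly positive density on $(0,e^\varkappa)$; an atom at $e^\varkappa$ is allowed. The $F_i$ are log-divisible.
\item\label{T2b} $\gamma'>0$, $\delta+\gamma'\rho_+<-\frac12$, and $X$ has a continuous strictly positive density on $(0,\infty)$. Each $F_i$ is a log-divisible function times the moment function of a power of a Bessel variable.
\item\label{T2c} $\gamma'=0$, $\rho_\pm$ are finite, $\delta<-2$, and $X$ has a continuous strictly positive density on $(0,\infty)$. The $F_i$ are log-divisible.
\end{enumerate}
\end{theorem}

The cases $\rho_-=-\infty$ and $\gamma'<0$ follow by passing to $1/X$. The constant $-2$ in (\ref{T2c}) cannot be increased (Example~\ref{E2}). For the family $\Gamma(a-s)\Gamma(b+s)/(\Gamma(c-s)\Gamma(d-s))$, the inequality in (\ref{T2b}) reads $c+d>3a+b+\frac12$, and its weak form is necessary for existence \cite[Theorem 1]{KSW}.

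\begin{remark}
It is asked in \cite{KSW} whether, when all slopes equal $1$, the variable $X$ exists only if $\log X$ is infinitely divisible. An example of Dufresne \cite{D} shows that this is false, see \cite[Section 2.2]{W}. By Theorems~\ref{T1} and~\ref{T2}(\ref{T2a}) it becomes true up to finite mixtures, for all positive slopes, whenever the density is positive inside the support.
\end{remark}

Janson \cite[Remark 11.2]{J} asks for connections between moments of Gamma type and infinite divisibility of $X$ itself. Powers of particular laws have been treated one at a time, see e.g.\ \cite{W,W2}. Theorem~\ref{T1} gives a general result.

\begin{corollary}\label{C2}
Let $X$ have moments of Gamma type with $\gamma>0$ and $\rho_->-\infty$. If its density is strictly positive, then for all large $q$ the power $X^q$ has a completely monotone density and is infinitely divisible. Otherwise $X^q$ is not infinitely divisible for any $q>0$.
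\end{corollary}

Section~\ref{Snot} fixes notation. Section~\ref{Selem} constructs elementary functions contiguous to a given $F$, and Section~\ref{Spos} contains two lemmas on positivity. Theorem~\ref{T1} is proved in Sections~\ref{Stwo} and~\ref{Sone}, the corollaries in Section~\ref{Scor}, and Theorem~\ref{T2} in Section~\ref{Szero}. We close with examples and remarks.

\section{Notation and some known facts}\label{Snot}

We work with $Y=\log X$. The \emph{inverse transform} of a function $\Phi$ is
\[
\varphi(y)=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}e^{-sy}\Phi(s)\dd s .
\]
For a rational $\Phi$ vanishing at infinity it is read off from the partial fractions. For a moment function with $\gamma>0$ it is the density of $Y$. From now on $c$ and $C$ denote positive constants that may change from line to line, unless they are defined otherwise.

We use three facts from \cite{J}.

\smallskip
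(A) \cite[Theorem 2.1]{J}. A function $F$ of Gamma type is a moment function if and only if $F(\ii t)$ is a characteristic function. In that case $F(s)=\E X^s\ne0$ for $\rho_-<\Re s<\rho_+$.

\smallskip
(B) \cite[Theorem 5.1]{J}, whose proof applies to every $F$ of Gamma type. Uniformly for bounded $\sigma$,
\[
|F(\sigma+\ii t)|\sim C_1e^{\varkappa\sigma}|t|^{\delta+\gamma'\sigma}e^{-\pi\gamma|t|/2},\qquad t\to\pm\infty,
\]
with $C_1>0$. Hence contiguous functions $F,G$ have the same $\gamma,\gamma',\varkappa$, and $F/G$ has degree $\delta(F)-\delta(G)$. A moment function with $\gamma=0$ has $\delta\le0$, and one with $\gamma>0$ has a real analytic density.

\smallskip
(C) \cite[Theorem 4.1 and Lemma 4.2]{J}. Let $F$ be a moment function with $\rho_+=\infty$. Then the product of the factors in \eqref{F} with negative slope is an exponential times a rational function, so $\gamma'=\gamma$. Moreover, $F$ has a representation with all $a_j,a'_k,b_j,b'_k>0$, and $\rho_-$ is finite unless $X$ is constant.

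\smallskip
Let $\nu_F(x)$ be the order of the pole of $F$ at $x$, counted negatively at a zero. Put
\begin{equation}\label{kernel}
N_F(x):=\sum_{0<x'\le x}\nu_F(-x'),\qquad
k^\pm_F(u):=\sum_{x>0}\nu_F(\pm x)e^{-xu}\quad(u>0).
\end{equation}
A factor $\Gamma(as+b)$ with $a,b>0$ contributes $e^{-bu/a}/(1-e^{-u/a})$ to $k_F^-$. By Malmst\'en's formula, $\log F$ has a L\'evy--Khintchine representation with signed L\'evy density $k_F^\pm(|y|)/|y|$ on $\pm y>0$. So a function with $0<F(0)<\infty$ is log-divisible if and only if $k_F^+\ge0$ and $k^-_F\ge0$; see \cite{KP,KSW}.

We call a sequence $(G_m)$ of functions of Gamma type \emph{concentrating} if $G_m(0)>0$ and, in every vertical strip of finite width, $G_m$ is analytic and zero-free for large $m$ and $(\log G_m)''\to0$ uniformly. We then write
\[
d_m:=(\log G_m)'(0),\qquad \tG_m(s):=G_m(s)e^{-d_ms}/G_m(0).
\]
In every such strip containing $0$, Taylor's formula gives
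\begin{equation}\label{conc}
|\log\tG_m(s)|\le\eps_m|s|^2,\qquad\text{where }\eps_m\to0 .
\end{equation}
Since $|(\log\Gamma)''(z)|\le2/\Re z$ for $\Re z\ge1$, a product of a fixed number of factors $\Gamma(as+b)^{\pm1}$, with fixed slopes and all $b\to\infty$, is concentrating.

\section{Elementary functions}\label{Selem}

We need three kinds of elementary functions. In each, $b>0$, and in the last two $|a|\ge|a'|>0$:
\begin{align}
&\Gamma(as+b),\label{e1}\\
&\frac{\Gamma(as+b)}{\Gamma(a's+b')},&&aa'>0,\quad b'\ge b|a'|/|a|,\label{e2}\\
&\frac{\Gamma(as+b)}{(a's+p)\Gamma(a's+b')},&&aa'<0,\quad p>0,\quad b'\ge2p+b|a'|/|a|.\label{e3}
\end{align}
Put $q=b|a'|/|a|$. The function \eqref{e2} equals
\[
\frac{\Gamma(as+b)}{\Gamma(a's+q)}\cdot\frac{\Gamma(a's+q)}{\Gamma(a's+b')},
\]
a Mittag-Leffler factor (absent if $a=a'$) times a Beta factor (absent if $b'=q$). The function \eqref{e3} is the product of
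\[
\frac{\Gamma(as+b)}{\Gamma(q-a's)},\qquad
\frac{\Gamma(p+a's)\Gamma(q-a's)}{\Gamma(p+\frac12+a's)\Gamma(2p+q+a's)},\qquad
\frac{\Gamma(p+\frac12+a's)}{\Gamma(p+1+a's)}
\]
and $\Gamma(2p+q+a's)/\Gamma(b'+a's)$. The second of these is a Bessel factor, and the others have the form \eqref{e2}. Note also that $1/(\lambda\pm s)$, $\lambda>0$, is a Beta factor.

\begin{lemma}\label{Lelem}
Let $F$ be a moment function with $\gamma>0$. There is a concentrating sequence $(G_m)$ of elementary functions contiguous to $F$, each having a factor \eqref{e1}. Bessel and Mittag-Leffler factors can be avoided under the conditions in Theorem~\ref{T1}.

If $\rho_+=\infty$, we can choose $G_m$ with only positive slopes, with no zeros or poles in $\Re s>-m$, and with
\begin{equation}\label{NG}
N_{G_m}(x)=\gamma\,(x-m)_++O(1)\qquad\text{uniformly in $x$ and $m$.}
\end{equation}
\end{lemma}

\begin{proof}
If $\rho_+=\infty$, we first replace the factors with negative slope by an exponential, which by (C) changes $F$ only by a rational factor. We do the symmetric thing if $\rho_-=-\infty$.

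Gauss's multiplication formula splits $\Gamma(as+b)$ into a constant, an exponential and $n$ Gamma factors of slope $a/n$, which we call \emph{pieces}. Fix a small $\eps>0$. Split the $j$th numerator factor into $\lfloor|a_j|/\eps\rfloor$ pieces and the $k$th denominator factor into $\lceil|a'_k|/\eps\rceil$ pieces. Then numerator pieces have $|\text{slope}|\ge\eps$ and denominator pieces have $|\text{slope}|\le\eps$. Among the pieces with slope of sign $\pm$, the numerator has
\begin{equation}\label{excess}
(\gamma\pm\gamma')/(2\eps)+O(1)
\end{equation}
more than the denominator. If the slopes are commensurable we let $\eps$ divide them all; then every piece has slope $\pm\eps$ and there is no error term in \eqref{excess}.

Since $\gamma>0$, for small $\eps$ we can pair each denominator piece with its own numerator piece and have at least one numerator piece left over. By \eqref{excess}, the two slopes in each pair can be given the same sign if $|\gamma'|<\gamma$, if all slopes have one sign, or if the slopes are commensurable and $|\gamma'|\le\gamma$.

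Adding an integer to the constant term of a piece changes the function by a rational factor. Given $m$, shift each numerator piece $\Gamma(as+b)$ so that $m|a|\le b<m|a|+1$. Shift each denominator piece so that $b'$ is as small as possible subject to the inequality in \eqref{e2} or \eqref{e3}, according to the signs in its pair. In the second case take $p=m|a'|$ and insert the factor $1/(a's+p)$. Let $G_m$ be the product of the resulting functions \eqref{e1}--\eqref{e3} and the exponential factors.

Then $G_m$ is elementary and contiguous to $F$. It consists of a fixed number of factors $\Gamma(as+b)^{\pm1}$, with fixed slopes and $b\ge m|a|$, so the sequence is concentrating. Bessel factors arise only from pairs with opposite signs, and Mittag-Leffler factors only from pairs with $|a|\neq|a'|$. If all slopes are positive, every piece has $b/a=m+O(1)$ and has $a(x-m)_++O(1)$ poles in $[-x,0)$. This gives \eqref{NG}.
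\end{proof}

\begin{remark}\label{Rplus}
If $\rho_\pm$ are finite and Bessel factors are allowed, we may assume that the factor \eqref{e1} has positive slope. Indeed, if a left-over piece has slope $-a<0$, multiply by $\Gamma(as+1)/\Gamma(as+1)$ and pair that piece with the new denominator.
\end{remark}

\section{Two lemmas on positivity}\label{Spos}

The first lemma is due to O'Cinneide \cite{O1,O2}. We include a short proof.

\begin{lemma}\label{Lrat}
Let $R(s)=\int_0^\infty e^{-su}h(u)\dd u$ be rational, with all poles real and negative, and suppose that $h>0$ on $(0,\infty)$. Then $R$ is a finite sum of terms $c\prod_{i=1}^n(s+\lambda_i)^{-1}$ with $c>0$ and $\lambda_i>0$.
\end{lemma}

\begin{proof}
Let $\partial=\mathrm d/\mathrm du$ and write $R_h$ for the Laplace transform of $h$. Then
\[
R_h(s)=\frac{h(0)+R_{(\partial+\lambda)h}(s)}{s+\lambda}.
\]
By iteration, it suffices to find $\lambda_1,\dots,\lambda_n>0$ such that the functions $h_k=\prod_{i\le k}(\partial+\lambda_i)h$ satisfy $h_n=0$ and $h_k(0)\ge0$ for $0\le k<n$.

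The function $h$ is an exponential polynomial with real exponents. If $h(0)=0$, then $h'/h$ tends to $+\infty$ at $0$ and has a finite limit at infinity. So for large $\lambda$ the function $(\partial+\lambda)h$ is positive on $(0,\infty)$ and vanishes to lower order at $0$. Repeating this, we may assume that $h(0)>0$.

Let $-\mu_1,\dots,-\mu_d$ be the poles of $R_h$, with multiplicities and with $\mu_1\ge\dots\ge\mu_d>0$. Put $P_k=\prod_{i\le k}(\partial+\mu_i)$, so that $P_dh=0$. At infinity $h$ has a leading term $cu^je^{-\mu_du}$ with $c>0$. A factor $\partial+\mu_i$ with $\mu_i>\mu_d$ multiplies this term by $\mu_i-\mu_d$, and each of the first $j$ factors $\partial+\mu_d$ differentiates the power of $u$. Hence there is $T>0$ with $P_kh(T)>0$ for all $k<d$.

On the finite-dimensional space spanned by $h$ and its derivatives,
\[
(1+T\partial/n)^k-e^{kT\partial/n}\to0\qquad\text{as $n\to\infty$, uniformly in $0\le k\le n$,}
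\]
and $e^{v\partial}$ is translation by $v$. Since $h>0$ on $[0,T]$, for large $n$ and $\lambda=n/T$ we have $(\partial+\lambda)^kh(0)>0$ for $k\le n$ and $P_k(\partial+\lambda)^nh(0)>0$ for $k<d$. So we may use $\lambda$ repeated $n$ times, followed by $\mu_1,\dots,\mu_d$.
\end{proof}

The second lemma says that positivity is stable in a tail governed by a pole.

\begin{lemma}\label{Lstab}
Let $\sigma_-<\rho<0$, let $\nu\ge1$ be an integer, and let $\tau>1$. Let $\Phi_n$ and $\Phi$ be real on the real axis. Suppose that in the strip $\sigma_-\le\Re s\le0$ the functions $(s-\rho)^\nu\Phi_n(s)$ are analytic and converge locally uniformly to $(s-\rho)^\nu\Phi(s)$, and that $|\Phi_n(s)|\le C|s|^{-\tau}$ there for $|\Im s|\ge1$. Let $\varphi_n,\varphi$ be the inverse transforms, and put $c_0=\lim_{s\to\rho}(s-\rho)^\nu\Phi(s)$. Then
\begin{equation}\label{tail}
\varphi(y)=\Bigl(\frac{c_0}{(\nu-1)!}+o(1)\Bigr)|y|^{\nu-1}e^{-\rho y},\qquad y\to-\infty.
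\end{equation}
If $c_0>0$ and $\varphi>0$ on $(-\infty,y_1]$, then $\varphi_n>0$ on $(-\infty,y_1]$ for all large $n$.
\end{lemma}

\begin{proof}
Moving the line of integration gives
\[
\varphi(y)=\Res_{s=\rho}e^{-sy}\Phi(s)+\frac1{2\pi\ii}\int_{\Re s=\sigma_-}e^{-sy}\Phi(s)\dd s .
\]
The residue is $e^{-\rho y}$ times a polynomial in $y$ of degree at most $\nu-1$, with top term $c_0(-y)^{\nu-1}/(\nu-1)!$. The integral is $O(e^{-\sigma_-y})$. This proves \eqref{tail}.

Put $w(y)=(1+|y|)^{\nu-1}e^{-\rho y}$. The same formula for $\Phi_n-\Phi$, with Cauchy's estimates and dominated convergence, shows that $|\varphi_n-\varphi|/w\to0$ uniformly on $(-\infty,y_1]$. Under the last hypotheses, $\varphi\ge cw$ on this interval by \eqref{tail} and continuity.
\end{proof}

\section{Poles on both sides}\label{Stwo}

In this section $F$ is a moment function with $\rho_\pm$ finite, and $\nu_\pm$ are the orders of these poles. Choose $\sigma_-<\rho_-$ and $\sigma_+>\rho_+$ such that $F$ has no other pole in the strip $S=\{\sigma_-\le\Re s\le\sigma_+\}$, and put $\sigma_0=\max|\sigma_\pm|$. Let
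\[
L(s):=(\rho_+-s)^{-\nu_+}(s-\rho_-)^{-\nu_-}.
\]

Consider functions $\Phi$, real on the real axis, such that $\Phi/L$ is analytic in $S$ and $\Phi(s)=O(|s|^{-\tau})$ at infinity in $S$ for some $\tau>1$. We write $\Phi_n\to\Phi$ if $\Phi_n/L\to\Phi/L$ locally uniformly in $S$ and such a bound holds for $|\Im s|\ge1$ uniformly in $n$. We call $\Phi$ \emph{strictly positive} if its inverse transform is positive on $\R$ and $\Phi/L>0$ at $\rho_-$ and $\rho_+$. The function $L$ is strictly positive, since its inverse transform is the convolution of a positive function on $(0,\infty)$ and one on $(-\infty,0)$. Lemma~\ref{Lstab}, applied to $\Phi(s)$ and $\Phi(-s)$, shows:
\begin{equation}\label{open}
\begin{gathered}
\text{if $\Phi_n\to\Phi$ and $\Phi$ is strictly positive,}\\
\text{then so is $\Phi_n$ for large $n$.}
\end{gathered}
\end{equation}

The next proposition is the main step. We would like to divide $F$ by a concentrated $G_m$, but this amplifies high frequencies and may destroy positivity. We therefore smooth first, and absorb the error of smoothing in a second term.

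\begin{proposition}\label{Ptwo}
Let $G$ be of Gamma type, and analytic, bounded and zero-free in $S$. Let $(G_m)$ be a concentrating sequence contiguous to $G$. Let $R=O(s^{-2})$ be a real rational function with real poles such that $GR$ is strictly positive. Then, for some $m$,
\begin{equation}\label{twoterm}
GR=GR_1+G_mR_2,
\end{equation}
where $R_1$ and $R_2$ are finite sums of terms $c\prod_i(\lambda_i+s)^{-1}$ and $c\prod_i(\lambda_i-s)^{-1}$ with $c,\lambda_i>0$.
\end{proposition}

\begin{proof}
We choose four parameters $\eta,\theta,m,k$ in this order, using \eqref{open} each time.

First, $G\cdot(R-\eta L)\to GR$ as $\eta\to0$. Fix $\eta>0$ such that $\Phi:=G\cdot(R-\eta L)$ is strictly positive.

Second, $e^{\theta^2s^2}\to1$ boundedly in $S$ as $\theta\to0$. So the functions
\begin{equation}\label{pair}
R-(R-\eta L)e^{\theta^2s^2}\qquad\text{and}\qquad\Phi e^{\theta^2s^2}
\end{equation}
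tend to $\eta L$ and $\Phi$. Fix $\theta>0$ such that both are strictly positive.

Third, by \eqref{conc}, $\tG_m\to1$ locally uniformly, and $e^{\theta^2s^2}/\tG_m(s)$ is uniformly bounded in $S$ as soon as $\eps_m\le\theta^2$. Fix $m$ such that $\Phi e^{\theta^2s^2}/\tG_m$ is strictly positive.

Fourth, we replace the Gaussian by the rational function
\[
\Lambda_k(s):=(1-\theta^2s^2/k^2)^{-k^2}.
\]
As $k\to\infty$, $\Lambda_k\to e^{\theta^2s^2}$ locally uniformly. For $s=\sigma+\ii t\in S$ we have $|1-\theta^2s^2/k^2|\ge1+\theta^2(t^2-\sigma_0^2)/k^2$. Hence $\Lambda_k$ is uniformly bounded in $S$ for large $k$, and
\[
|\Lambda_k(s)|\le\bigl(1+\theta^2t^2/(2k_0^2)\bigr)^{-k_0^2},\qquad k\ge k_0,\quad t^2\ge2\sigma_0^2 .
\]
The function $\Phi/\tG_m$ is an exponential times a rational function, so it grows at most polynomially in $S$. Taking $k_0$ large, we conclude that
\[
R_1:=R-(R-\eta L)\Lambda_k\qquad\text{and}\qquad\Phi\Lambda_k/\tG_m
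\]
converge to the first function in \eqref{pair} and to $\Phi e^{\theta^2s^2}/\tG_m$. Fix $k$ such that both are strictly positive.

Put $R_2:=\Phi\Lambda_k/G_m=(R-\eta L)\Lambda_k\,G/G_m$. Its inverse transform is a positive multiple of a translate of that of $\Phi\Lambda_k/\tG_m$, so it is positive. The identity \eqref{twoterm} holds by construction. Both $R_1$ and $R_2$ are rational, vanish at infinity, and have real non-zero poles. Split each into its part with negative poles and its part with positive poles. These are the transforms of the restrictions of the inverse transform to the two half-lines, so Lemma~\ref{Lrat} applies to each part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, \textup{(\ref{T1a})}$\Rightarrow$\textup{(\ref{T1b})}, for finite $\rho_\pm$]
By (A), (B) and the hypothesis, $F$ is strictly positive. Let $(G_m)$ be given by Lemma~\ref{Lelem}, and take $M$ so large that $G_M$ has no zeros or poles in $S$. Obtain $G$ from $G_M$ by adding a large integer $n$ to $b$ in a factor \eqref{e1}. This multiplies $G_M$ by a polynomial of degree $n$, so we may assume that $R:=F/G=O(s^{-2})$. The function $G$ is elementary, and it is zero-free and bounded in $S$. Now Proposition~\ref{Ptwo} writes $F$ as a finite sum of terms $G$ or $G_m$ times Beta factors $1/(\lambda\pm s)$. These terms are elementary and contiguous to $F$.
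\end{proof}

\section{Poles on one side}\label{Sone}

Now let $F$ satisfy Theorem~\ref{T1}(\ref{T1a}) with $\rho_+=\infty$; the case $\rho_-=-\infty$ is symmetric. The right tail of $Y$ decays faster than any exponential, so the smoothing above is not available. On the other hand, we can now divide by $G_m$ directly.

\begin{proposition}\label{Pone}
Let $G_m$ be as in the last part of Lemma~\ref{Lelem}. For large $m$, the inverse transform $r_m$ of the rational function $R_m:=F/G_m$ is positive on $(-\infty,0)$ and vanishes on $(0,\infty)$.
\end{proposition}

\begin{proof}
All zeros and poles of $R_m$ are negative, and $R_m(0)>0$. By (C), $N_F(x)=\gamma x+O(1)$. With \eqref{NG}, this gives a constant $A$ such that
\begin{equation}\label{NR}
|N_{R_m}(x)-\gamma\min(x,m)|\le A\qquad\text{for all $x\ge0$ and all $m$.}
\end{equation}
In particular $R_m=O(s^{-2})$ for large $m$, and $r_m=0$ on $(0,\infty)$. Write $\nu(x)=\nu_{R_m}(-x)$. If $\psi$ is a $C^1$ function on $[0,\infty)$ vanishing at infinity, then integration by parts gives
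\begin{equation}\label{parts}
\Bigl|\sum_x\nu(x)\psi(x)-\gamma\int_0^m\psi(x)\dd x\Bigr|\le A\int_0^\infty|\psi'(x)|\dd x .
\end{equation}
Take the decreasing function $\psi(x)=\frac12\log(1+t^2/(\sigma+x)^2)$ and use $\int_0^m\psi\ge n\psi(n)$. For $\sigma>0$ and $0\le n\le m$ we get
\begin{equation}\label{ridge}
\frac{|R_m(\sigma+\ii t)|}{R_m(\sigma)}\le
\Bigl(1+\frac{t^2}{\sigma^2}\Bigr)^{A/2}\Bigl(1+\frac{t^2}{(\sigma+n)^2}\Bigr)^{-\gamma n/2}.
\end{equation}

\emph{Step 1: the right part of the range.} We use the saddle point method, uniformly in $m$. Let $K=\log R_m$ in $\Re s>0$, let $\sigma>0$, and suppose that $n:=\min(\sigma,m)$ is large. Apply \eqref{parts} with $\psi(x)=(\sigma+x)^{-2}$ and with $\psi(x)=(\sigma+\ii t+x)^{-3}$. Since $\int_0^m(\sigma+x)^{-2}\dd x$ lies between $n/(2\sigma^2)$ and $n/\sigma^2$, we obtain
\begin{equation}\label{cum}
\frac{\gamma n}{4\sigma^2}\le K''(\sigma)\le\frac{2\gamma n}{\sigma^2},\qquad
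|K'''(\sigma+\ii t)|\le\frac{Cn}{\sigma^3}\quad(t\in\R).
\end{equation}
Since $\sigma+n\le2\sigma$ and $1+z/4\ge(1+z)^{1/4}$ for $z\ge0$, the right side of \eqref{ridge} is at most $(1+t^2/\sigma^2)^{-\gamma n/16}$ when $\gamma n\ge8A$. For $y=K'(\sigma)$, integration along $\Re s=\sigma$ gives
\[
r_m(y)=\frac{R_m(\sigma)e^{-\sigma y}}{2\pi}\int_{-\infty}^\infty
\exp\bigl(K(\sigma+\ii t)-K(\sigma)-\ii tK'(\sigma)\bigr)\dd t .
\]
Substitute $t=v/\sqrt{K''(\sigma)}$. By \eqref{cum}, the integrand is $\exp\bigl(-v^2/2+O(|v|^3n^{-1/2})\bigr)$. Its modulus is at most $(1+v^2/(2\gamma n))^{-\gamma n/16}$, which is at most $(1+v^2/32)^{-1}$ when $\gamma n\ge16$. So the integral over $v$ tends to $\sqrt{2\pi}$ as $n\to\infty$.

Hence there is $n_0$ such that $r_m(K'(\sigma))>0$ whenever $\sigma,m\ge n_0$. Since $K'(\sigma)\to0$ as $\sigma\to\infty$, we have
\begin{equation}\label{right}
r_m>0\quad\text{on }[K'(n_0),0),\qquad m\ge n_0 .
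\end{equation}

\emph{Step 2: the left part.} Put $\Phi_m:=F/\tG_m=G_m(0)e^{d_ms}R_m$. Its inverse transform is $G_m(0)r_m(y-d_m)$. By \eqref{conc}, $\Phi_m/F\to1$ locally uniformly. Choose $\sigma_-<\rho_-$ such that $\rho_-$ is the only pole of $F$ in $[\sigma_-,0]$. To apply Lemma~\ref{Lstab} we need a uniform bound for $\Phi_m$.

Let $x_0=|\sigma_-|+1$ and $Q(s)=\prod_{0<x\le x_0}(s+x)^{-\nu_F(-x)}$. For $m>x_0$, the function $s\mapsto(R_m/Q)(s-x_0)$ has only negative zeros and poles, and it satisfies \eqref{NR} with $2A$ and $m-x_0$ in place of $A$ and $m$. So \eqref{ridge} applies to it. For each fixed $n$ and all $m\ge n+x_0$ we obtain
\[
|(\Phi_m/Q)(\sigma+\ii t)|\le C_n\,(\Phi_m/Q)(\sigma)\,|t|^{2A-\gamma n},
\qquad\sigma_-\le\sigma\le0,\quad|t|\ge1 .
\]
Here $(\Phi_m/Q)(\sigma)\to(F/Q)(\sigma)$ uniformly, and $Q$ is a fixed rational function. Taking $n$ large, we get $|\Phi_m(s)|\le C|s|^{-2}$ for $\sigma_-\le\Re s\le0$ and $|\Im s|\ge1$.

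Let $y_1=(\log F)'(n_0)+1$. The density of $Y$ is positive, so Lemma~\ref{Lstab} shows that $r_m>0$ on $(-\infty,y_1-d_m]$ for large $m$. Finally $d_m+K'(n_0)=(\log\Phi_m)'(n_0)\to y_1-1$. Hence this interval overlaps the one in \eqref{right} for large $m$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T1}]
If $\rho_+=\infty$, then $F=G_mR_m$ with $R_m$ as in Proposition~\ref{Pone}. Lemma~\ref{Lrat}, applied to $h(u)=r_m(-u)$, gives (\ref{T1b}). In both this case and the previous one, the statements about avoidable factors follow from Lemma~\ref{Lelem}.

Conversely, assume (\ref{T1b}). Then $F$ is the moment function of a mixture. Each $F_i$ has $\gamma>0$ by (B), while Beta and Bessel factors have $\gamma=0$. So $F_i$ has a Gamma or Mittag-Leffler factor. The logarithm of that factor has a bounded, continuous, strictly positive density on $\R$, and this property is preserved by convolution with any probability measure. This proves (\ref{T1a}).

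Finally, powers of Gamma, Beta and Mittag-Leffler variables have $|\gamma'|=\gamma$, so their products have $|\gamma'|\le\gamma$. If $|\gamma'|>\gamma$, every $F_i$ must therefore have a Bessel factor.
\end{proof}

\section{Proofs of the corollaries}\label{Scor}

\begin{proof}[Proof of Corollary~\ref{C1}]
(\ref{C1a}) If $F(s)=\E X^s$, then $F(s)\Gamma(1+\eps s)$ is the moment function of $X\Gamma_1^\eps$ with independent factors. This variable has a strictly positive density and parameter $\gamma+\eps>0$, so Theorem~\ref{T1} applies. Conversely, if the condition holds, then $F(\ii t)\Gamma(1+\ii\eps t)$ is a characteristic function for each $\eps$. Let $\eps\to0$, and use L\'evy's continuity theorem and (A).

(\ref{C1b}) Suppose that $X$ exists for one value $b'_1>0$. Increasing $b'_1$ by $t>0$ multiplies $X$ by an independent $B_{b'_1,t}^{a'_1}$. The density of $\log X$ is real analytic, so its zeros are isolated. Its convolution with any probability density is therefore strictly positive. Thus Theorem~\ref{T1} applies to every larger value of $b'_1$.
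\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Suppose that the density is strictly positive. By the proof of Theorem~\ref{T1} and Remark~\ref{Rplus}, $X$ is a finite mixture of independent products $\Gamma_{b_i}^{a_i}V_i$ with $a_i>0$. The density of $\Gamma_b^r$ is proportional to $x^{b/r-1}\exp(-x^{1/r})$, which is completely monotone when $r\ge\max(1,b)$. Complete monotonicity of a density is preserved by independent products and by mixtures. So $X^q$ has a completely monotone density for large $q$. It is then infinitely divisible by the Goldie--Steutel theorem \cite[Chapter VI]{SH}.

Conversely, let $X^q$ be infinitely divisible, with density $g$ and L\'evy measure $\Pi$. Since $g$ is analytic on $(0,\infty)$, the support is $[0,\infty)$ and there is no drift. Since there is no atom, $\Pi$ charges every interval $(0,\eps)$. Differentiating the Laplace transform gives
\[
xg(x)=\int_{(0,x)}g(x-v)\,v\,\Pi(\mathrm dv)
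\]
for almost every $x$. By continuity and Fatou's lemma, the inequality $\ge$ holds for every $x>0$. The zeros of $g$ are isolated, so the integral is positive. Hence $g>0$.
\end{proof}

\section{The case $\gamma=0$}\label{Szero}

Let $B$ be of Gamma type with all $a_j,a'_k,b_j,b'_k>0$ and $\gamma=0$, and write $k_B=k_B^-$. A factor $\Gamma(as+b)$ contributes $a/u+\frac12-b+O(u)$ to $k_B(u)$. So $k_B$ is analytic at $0$. Moreover $(\log B)''$ is the Laplace transform of $uk_B(u)$, and $(\log B)'(s)\to\varkappa$ as $s\to+\infty$. Thus, as in \cite{KP},
\begin{equation}\label{bal}
k_B(0)=-\delta,\qquad(\log B)'(s)=\varkappa-\int_0^\infty e^{-su}k_B(u)\dd u .
\end{equation}
The following lemma replaces Lemma~\ref{Lelem}. Its point is that $\delta$ can be prescribed.

\begin{lemma}\label{Lbal}
Let $B$ be of Gamma type with positive slopes and $\gamma=0$. Let $\mu\ge0$ satisfy $\mu+\delta(B)\in\Z$, and let $\ell\ge0$ be an integer. There is a concentrating sequence of log-divisible functions $B_m$, contiguous to $B$, with $B_m(0)=1$, $\delta(B_m)=-\mu$ and no zeros or poles in $\Re s>-m$. Moreover $k_{B_m}(u)=e^{-mu}h_m(u)$, where
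\begin{equation}\label{hm}
\mu\le h_m(u)\le\mu+C\min(u,1)^{\ell+1},\qquad|N_{B_m}(x)|\le C,
\end{equation}
with $C$ independent of $m$.
\end{lemma}

\begin{proof}
Shift each factor of $B$ by an integer to the form $\Gamma(a(s+m)+\beta)$ with $0<\beta\le1$. The kernel of the new function is $e^{-mu}h(u)$. Since $\gamma=0$, the function $h$ is analytic and bounded in a fixed disc around $0$, and bounded on $[0,\infty)$, uniformly in $m$. By \eqref{bal}, $\mu-h(0)$ is an integer. Multiplication by $(s+m+x)^{-n}$, with $x\ge0$ and $n\in\Z$, adds $ne^{-xu}$ to $h$. We make three such corrections.

First add the bounded integer $\mu-h(0)$, so that $h(0)=\mu$.

Next add $A\sum_{i=1}^\ell(e^{-x_iu}-e^{-iu})$. The first $\ell$ power sums of $(x_1,\dots,x_\ell)$ are local coordinates near $(1,\dots,\ell)$, by Vandermonde's determinant. So for a large integer $A$, independent of $m$, we can choose $x_i\in(i-\frac12,i+\frac12)$ to cancel the Taylor coefficients of $h$ of orders $1,\dots,\ell$. Now $|h(u)-\mu|\le C\min(u,1)^{\ell+1}$.

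Finally add $A'(1-e^{-u})^{\ell+1}$ for a large integer $A'$, independent of $m$. This gives the bounds for $h_m$ in \eqref{hm}.

Normalize the resulting function to be $1$ at $0$ and call it $B_m$. It is log-divisible since $h_m\ge0$, and $\delta(B_m)=-\mu$ by \eqref{bal}. Each Gamma factor has $a(x-m)_++O(1)$ poles in $[-x,0)$, and the number of linear factors is bounded, so $N_{B_m}$ is uniformly bounded. Finally $|(\log B_m)''(s)|\le C(m+\Re s)^{-2}$, so the sequence is concentrating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(\ref{T2a})}]
By scaling we may assume that $\varkappa=0$, and by (C) that all $a_j,a'_k,b_j,b'_k>0$. Then $F$ is the Laplace transform of $U=-\log X\ge0$. Choose $\sigma_-<\rho_-$ such that $F$ has no pole in $[\sigma_-,\rho_-)$. Let $\mathcal C$ be the contour formed by the two rays from $\sigma_-$ in the directions $\pm3\pi/4$, oriented upwards. By Stirling's formula, $F(s)=C_1s^\delta(1+O(1/|s|))$ at infinity, on $\mathcal C$ and to its right. Laplace inversion then shows that the density of $U$ on $(0,\infty)$ is
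\begin{equation}\label{wedge}
f(u)=\Res_{s=\rho_-}e^{su}F(s)+\frac1{2\pi\ii}\int_{\mathcal C}e^{su}F(s)\dd s .
\end{equation}

Let $\mu=-\delta\ge0$. If $\mu>0$, put $\ell=0$. If $\mu=0$, let $\ell\ge1$ be the order of the zero of $k_F$ at $0$, so $k_F(u)=c_0u^\ell+O(u^{\ell+1})$ with $c_0\ne0$. In this case \eqref{bal} gives $F(s)=C_1\exp\int_0^\infty e^{-su}k_F(u)u^{-1}\dd u$. Expanding the exponential, we find $f(u)=C_1c_0u^{\ell-1}+O(u^\ell)$, so $c_0>0$.

Apply Lemma~\ref{Lbal} to $B=F$ and put $R_m=F/B_m$. This is a rational function of degree $0$, and by \eqref{bal},
\[
R_m(s)=c_m\exp\int_0^\infty e^{-su}k_m(u)\frac{\mathrm du}u=c_m+\int_0^\infty e^{-su}r_m(u)\dd u,
\]
where $c_m>0$ and $k_m=k_F-e^{-mu}h_m$. Here $r_m=c_m\sum_{j\ge1}(k_m/u)^{*j}/j!$. We show that $r_m>0$ on $(0,\infty)$ for large $m$. Then Lemma~\ref{Lrat} completes the proof, since each factor $1/(s+\lambda)$ is log-divisible.

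For $0<u\le1$, the bound \eqref{hm} gives
\[
k_m(u)\ge c_0u^\ell-Cu^{\ell+1}\ \text{ if }\mu=0,\qquad
k_m(u)\ge\mu(1-e^{-mu})-Cu\ \text{ if }\mu>0 .
\]
In both cases there is $u_0>0$ such that $k_m>0$ on $(0,u_0]$ for all large $m$; in the second we use the concavity of $1-e^{-mu}$. By the convolution series, $r_m>0$ on $(0,u_0]$.

For $u\ge u_0$ we use \eqref{wedge}, which also holds with $r_m,R_m$ in place of $f,F$. Since $k_{B_m}(u)=u\int_m^\infty N_{B_m}(x)e^{-xu}\dd x$, formula \eqref{bal} and analytic continuation give
\[
-\log B_m(s)=\int_m^\infty N_{B_m}(x)\frac{s}{x(x+s)}\dd x .
\]
On and to the right of $\mathcal C$ we have $|x+s|\ge c(x+|s|)$ for large $x$. Hence $|\log B_m(s)|\le C\log(1+|s|/m)$ there, for large $m$. Thus $1/B_m\to1$ locally uniformly, with a uniform polynomial bound. On $\mathcal C$,
\[
|e^{su}|\le e^{\sigma_-u}e^{-u_0|s-\sigma_-|/\sqrt2},\qquad u\ge u_0 .
\]
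Put $w(u)=(1+u)^{\nu_F(\rho_-)-1}e^{\rho_-u}$. Dominated convergence shows that $|r_m-f|/w\to0$ uniformly on $[u_0,\infty)$. By \eqref{wedge} and the hypothesis, $f\ge cw$ on this interval. So $r_m>0$ there for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(\ref{T2b})} and \textup{(\ref{T2c})}]
In case (\ref{T2b}), $\rho_\pm$ are finite by (C). So in both cases we may use the notation of Section~\ref{Stwo}. Put $\omega(y)=\min(e^{-\sigma_-y},e^{-\sigma_+y})$. Call a function \emph{allowed} if it is contiguous to $F$ and of the kind stated in the theorem. We shall construct an allowed $G$, analytic and zero-free in $S$, and an allowed concentrating sequence $(G_m)$, with the following property.
\begin{quote}
$(*)$ For every $\eps>0$ there is a finite sum $T$ of allowed functions, analytic in $S$, such that $(F-T)/G=O(s^{-2})$ and $T$ is the transform of a continuous function $t$ with $0\le t\le\eps\omega$.
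\end{quote}

This suffices. Indeed, $G$ is bounded in $S$, so $F-T=O(|s|^{-2})$ there, and $F-T$ has the same principal parts as $F$ at $\rho_\pm$. Its inverse transform is $f-t$, where $f$ is the density of $Y$. Let $w$ be the inverse transform of $L$. Take first $\eps=1$. By \eqref{tail} and its mirror image, $f\ge f-t\ge cw$ outside a compact set. Since $f$ is continuous and positive, $f\ge c'w$ on $\R$. Also $\omega\le Cw$. So for small $\eps$ the function $F-T$ is strictly positive, and Proposition~\ref{Ptwo} writes it as a finite sum of allowed functions.

In verifying $(*)$ we use the following correction. Suppose that $G$ is the transform of a continuous function $g\le C\omega$, and that some remainder $(F-T_0)/G$ equals $A/s+O(s^{-2})$ with $A\ne0$. Add to $T_0$ the allowed function
\begin{equation}\label{fix}
\frac{|A|\,G(s)}{\lambda+s\operatorname{sgn}A},\qquad\lambda>\sigma_0 .
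\end{equation}
This removes the term $A/s$. Since $\omega(y-v)\le e^{\sigma_0|v|}\omega(y)$, the inverse transform of \eqref{fix} is at most $C|A|\omega/(\lambda-\sigma_0)$. It is therefore below any given multiple of $\omega$ when $\lambda$ is large.

\emph{Case} (\ref{T2c}). Separating the slopes by sign, write $F(s)=B^+(s)B^-(-s)$, where $B^\pm$ have positive slopes. Both have $\gamma=0$, since $\gamma=\gamma'=0$. Apply Lemma~\ref{Lbal} to each with $\mu\in[0,1)$, and put $G_m(s)=B^+_m(s)B_m^-(-s)$ and $G=G_M$ for a large $M$. Then $\delta(G)>-2>\delta$, so $F/G$ has degree at most $-1$. If the degree is at most $-2$, take $T=0$. Otherwise $\delta(G)=\delta+1<-1$. By (B), $G$ is then integrable on the lines $\Re s=\sigma_\pm$, so its inverse transform is continuous and at most $C\omega$. Now \eqref{fix}, with $T_0=0$, gives $(*)$.

\emph{Case} (\ref{T2b}). Put $a=\gamma'/2$ and $p=-\frac12(\delta+\frac12)$. The hypothesis says that $p>a\rho_+$, and we choose $\sigma_+<p/a$. For large $\zeta$, the Weber--Schafheitlin formula \cite[\S13.41]{Wat} gives
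\[
H_\zeta(s):=\int_0^\infty x^{2as-2p}J_\zeta(x)^2\dd x
=\frac{\Gamma(p-as)\,\Gamma(\zeta+\frac12-p+as)}
{2\sqrt\pi\,\Gamma(p+\frac12-as)\,\Gamma(\zeta+\frac12+p-as)} .
\]
This is a Bessel factor with the same $\gamma,\gamma',\delta$ as $F$. Hence $F(s)/H_\zeta(s)=B^+(s)B^-(-s)$, where $B^\pm$ have positive slopes, $\gamma(B^\pm)=0$ and $\delta(B^+)+\delta(B^-)=0$. Choose $\zeta$ modulo $1$ so that $\delta(B^+)$ is an integer. Apply Lemma~\ref{Lbal} with $\mu=0$ and put $V_m(s)=B_m^+(s)B^-_m(-s)$.

Let $G_m$ be $V_m$ times the function obtained from $H_\zeta$ by replacing $p,\zeta$ by $p+m,\zeta+2m$. This is an allowed concentrating sequence. Let $G=H_\zeta V_M$, with $\zeta$ and $M$ so large that $G$ has no zeros or poles in $S$. Then $F/G$ has degree $0$, so it has a limit $c_0\ne0$ at infinity. Since
\[
\frac{H_{\zeta+1}(s)}{H_\zeta(s)}=\frac{\zeta+\frac12-p+as}{\zeta+\frac12+p-as}\to-1,\qquad s\to\infty,
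\]
we may assume that $c_0>0$, replacing $\zeta$ by $\zeta+1$ if necessary. For an integer $n\ge\zeta$ put
\[
T_0:=\frac{c_0}n\sum_{j=n}^{2n-1}H_{\zeta+2j}V_M .
\]
Then $(F-T_0)/G=O(1/s)$.

The inverse transform of $H_\xi$ is $x^{1-2p}J_\xi(x)^2/(2a)$ with $x=e^{y/(2a)}$. Multiplication by $V_M$ convolves it with a probability measure having finite exponential moments of orders $\sigma_\pm$, and this preserves a bound by $\omega$ up to a fixed factor. In particular $g\le C\omega$, because $J_\zeta(x)^2=O(\min(x^{2\zeta},1/x))$. By \eqref{fix}, it remains only to show that
\begin{equation}\label{small}
\sup_{x>0}x^{1-2p+2a\sigma_\pm}A_n(x)\to0,\qquad\text{where }A_n(x):=\frac1n\sum_{j=n}^{2n-1}J_{\zeta+2j}(x)^2 .
\end{equation}

We use three classical bounds, valid for $\xi\ge\frac12$ \cite[\S\S3.31, 5.51, 13.74]{Wat}:
\[
|J_\xi(x)|\le\Bigl(\frac{ex}{2\xi}\Bigr)^\xi,\qquad
\sum_{j\ge0}J_{\xi+j}(x)^2\le1,\qquad
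J_\xi(x)^2\le\frac1x\quad(x\ge2\xi).
\]
(The sum is at most $J_\xi^2+2\sum_{j\ge1}J_{\xi+j}^2=2\xi\int_0^xJ_\xi(v)^2v^{-1}\dd v\le1$.) The orders in $A_n$ lie in $[2n,5n]$. The second bound for $x\le10n$ and the third for $x\ge10n$ give $A_n(x)\le10/x$. So for $x\ge n$ the expression in \eqref{small} is at most $10n^{-2(p-a\sigma_+)}$. For $x\le n$ the first bound gives $A_n(x)\le(ex/(4n))^{4n}$, so for large $n$ the expression is at most $n(e/4)^{4n}$. This proves \eqref{small}, and hence $(*)$.
\end{proof}

\section{Two examples}\label{Sex}

\begin{example}\label{E1}
For $c>0$, the function $F(s)=\Gamma(s+1)(s+1+c)^2/(1+c)^2$ is of Gamma type with $\gamma=1$. It is the Mellin transform of
\[
(1+c)^{-2}\bigl(x^2+(2c-1)x+c^2\bigr)e^{-x},
\]
so it is a moment function exactly when $c\ge\frac14$. For $c=\frac14$ the density vanishes at $x=\frac14$, and $F$ has no representation as in Theorem~\ref{T1}.

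For $c=\frac27$ the kernel $k_F^-(u)=1/(e^u-1)-2e^{-9u/7}$ is negative at $e^{-u}=\frac29$. So $F$ is not log-divisible, and mixtures are really needed. Here the factorization in Proposition~\ref{Pone} takes the form
\[
F(s)\propto\Gamma(s+5)\int_0^1x^s(1-x)\bigl(4(1-x)^2-63x(1-x)+294x^2\bigr)\dd x,
\]
and the quadratic factor is positive because $63^2<4\cdot4\cdot294$.
\end{example}

\begin{example}\label{E2}
Theorem~\ref{T2}(\ref{T2c}) fails for every $\delta\in(-2,-1)$. Let $\theta=-\delta/2\in(\frac12,1)$, and put
\[
G(s)=\frac{\Gamma(2+s)\Gamma(2-s)}{\Gamma(2+\theta+s)\Gamma(2+\theta-s)},\qquad
F_z(s)=\frac{G(s)}{G(0)}\cdot\frac{(1-s/z)^2}{1-s^2}.
\]
Then $F_z$ has $\gamma=\gamma'=0$ and the given $\delta$. As $z\to\infty$, $F_z$ converges, in the sense of Section~\ref{Stwo} with $\tau=2\theta$, to the strictly positive function $G(s)/(G(0)(1-s^2))$. By \eqref{open}, $F_z$ is the moment function of a continuous strictly positive density when $z$ is large.

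Suppose that $QG$ is log-divisible, with $Q$ rational. Then $k_{QG}^\pm(0+)$ equals $\theta$ plus the number of poles minus the number of zeros of $Q$ on the corresponding half-axis. Since $\theta<1$, $Q$ has at least as many poles as zeros on each half-axis. As $Q(0)>0$, this forces $0\le Q(\infty)<\infty$. But $F_z/G$ has a negative limit at infinity. So $F_z$ is not a finite sum of log-divisible functions contiguous to it.
\end{example}

\section{Further remarks}

\begin{remark}
Suppose that $\gamma>0$ and that all $a_j,a'_k,b_j,b'_k$ are rational. Every parameter chosen in the proof of Theorem~\ref{T1} can then be taken rational, and the constant factors in $G$ and $G_m$ are free. So we may arrange that $Q_i=F_i/F\in\mathbb Q(s)$. Thus a strictly positive $H$-density with rational parameters and $\gamma>0$ always has a positivity proof consisting of an identity $Q_1+\dots+Q_N=1$ in $\mathbb Q(s)$, together with the linear inequalities in \eqref{e1}--\eqref{e3}. This includes Wang's family $\Gamma(a+s)\Gamma(b-s)/\Gamma(c+ds)$ with $1<d<2$, whose densities are given by three-parameter Mittag-Leffler functions \cite{W}. There $|\gamma'|>\gamma$, so Bessel factors are unavoidable.
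\end{remark}

\begin{remark}
Dividing by the tail of a Hadamard product, as in Section~\ref{Sone}, is akin to the inversion theory of Hirschman and Widder \cite{HW}. The saddle point argument there is a uniform version of the one in \cite[Theorem 6.1]{J}.
\end{remark}

\begin{remark}
Our criterion describes the laws that exist. It does not give the boundary of the existence region by explicit inequalities in the parameters, and we have no bound for the number $N$ of terms. For $\gamma=0$ with both $\rho_\pm$ finite, the case $\gamma'>0$, $\delta+\gamma'\rho_+\ge-\frac12$ (with its mirror image) and the case $\gamma'=0$, $\delta\ge-2$ are covered only by Corollary~\ref{C1}(\ref{C1a}). We also leave open whether large powers of $X$ are infinitely divisible when $\gamma>0$, $\rho_-=-\infty$ and the density is positive.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCS} L. Beghin, L. Cristofaro and J. L. da Silva,
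Fox-$H$ densities and completely monotone generalized Wright functions.
arXiv:2310.01948.

\bibitem{CL} J.-F. Chamayou and G. Letac,
Additive properties of the Dufresne laws and their multivariate extension.
\emph{J. Theoret. Probab.} \textbf{12} (1999), 1045--1066.

\bibitem{CY} Y.-K. Cho and H. Yun,
Newton diagram of positivity for ${}_1F_2$ generalized hypergeometric functions.
arXiv:1801.02312.

\bibitem{D} D. Dufresne,
$G$ distributions and the beta-gamma algebra.
\emph{Electron. J. Probab.} \textbf{15} (2010), 2163--2199.

\bibitem{FS} R. A. C. Ferreira and T. Simon,
On the log-concavity of the Wright function.
\emph{Constr. Approx.} \textbf{60} (2024), 309--338.

\bibitem{G} G. Gasper,
Positive integrals of Bessel functions.
\emph{SIAM J. Math. Anal.} \textbf{6} (1975), 868--881.

\bibitem{HW} I. I. Hirschman and D. V. Widder,
\emph{The Convolution Transform}. Princeton University Press, 1955.

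\bibitem{J} S. Janson,
Moments of Gamma type and the Brownian supremum process area.
\emph{Probab. Surv.} \textbf{7} (2010), 1--52. arXiv:1002.4135.

\bibitem{KSW} T. Kadankova, T. Simon and M. Wang,
On some new moments of Gamma type.
\emph{Statist. Probab. Lett.} \textbf{165} (2020), 108854. arXiv:1908.03428.

\bibitem{KP} D. B. Karp and E. G. Prilepkina,
Completely monotonic gamma ratio and infinitely divisible $H$-function of Fox.
\emph{Comput. Methods Funct. Theory} \textbf{16} (2016), 135--153.

\bibitem{MP} W. M{\l}otkowski and K. A. Penson,
Probability distributions with binomial moments.
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{17} (2014), 1450014.

\bibitem{O1} C. A. O'Cinneide,
Characterization of phase-type distributions.
\emph{Stochastic Models} \textbf{6} (1990), 1--57.

\bibitem{O2} C. A. O'Cinneide,
Phase-type distributions and invariant polytopes.
\emph{Adv. in Appl. Probab.} \textbf{23} (1991), 515--535.

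\bibitem{P} G. P\'olya,
\"Uber positive Darstellung von Polynomen.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich} \textbf{73} (1928), 141--145.

\bibitem{SH} F. W. Steutel and K. van Harn,
\emph{Infinite Divisibility of Probability Distributions on the Real Line}.
Marcel Dekker, New York, 2004.

\bibitem{W} M. Wang,
Moments of Gamma type and three-parametric Mittag-Leffler function.
arXiv:2410.19330.

\bibitem{W2} M. Wang,
Infinite divisibility of powers of positive stable random variables.
arXiv:2609.31802.

\bibitem{Wat} G. N. Watson,
\emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.
Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
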